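# Derived Functors and Koszul Local Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(R,m,k)$ be a Noetherian local ring with Hilbert series $H_R(t)$ and Poincaré series $P^R(t)$. We show that the relation $H_R(t)P^R(-t)=1$ does not force $R$ to be Koszul, which answers a question of Conca, De Negri and Rossi. Over every field there are counterexamples with $m^4=0$, Gorenstein counterexamples with $m^5=0$, and counterexamples that are Gorenstein domains. Both exponents are optimal. We also answer two questions of Şega: in every characteristic other than $2$, the algebra $\operatorname{Ext}_R(k,k)$ can be finite over the subalgebra generated in degree one without being equal to it. This cannot happen when $R$ contains a field of characteristic $2$.

## Introduction

Let $(R,m,k)$ be a commutative Noetherian local ring. All $R$-modules are finitely generated, $\lambda$ denotes length, and $\operatorname{gr}$ refers to the $m$-adic filtration. Put
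$$H_M(t)=\sum_n\lambda(m^nM/m^{n+1}M)t^n,\qquad P^R_M(t)=\sum_i\lambda(\operatorname{Tor}^R_i(M,k))t^i,\qquad P^R=P^R_k .$$
Write $E_R=\operatorname{Ext}_R(k,k)$, and let $R^!$ be the subalgebra generated by $E^1_R$. The ring $R$ is *Koszul* if $k$ has a linear resolution over $\operatorname{gr}R$. This paper concerns two tests for the Koszul property which are valid for standard graded algebras.

The first is Fröberg's relation
$$H_R(t)P^R(-t)=1. \tag{1}$$
Local rings satisfying (1), studied by Fitzgerald [F], are called *Fröberg rings*. Koszul rings are Fröberg. Conca, De Negri and Rossi ask whether the converse holds [CDR, 6.5], and Myers [M] also records the problem as open. We show that the converse fails, even for Gorenstein domains with $E_R=R^!$ such that the resolution of $k$ over $\operatorname{gr}R$ is linear for any prescribed number of steps (Theorem 5 and Corollary 6). We also find the least socle degrees in which it fails (Proposition 7), and all polynomials that occur as $H_R(t)-1/P^R(-t)$ (Corollary 4).

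The second test is finiteness of $E_R$ as a right $R^!$-module. Şega [S], building on Avramov and Peeva [AP], shows that for graded algebras it implies $E_R=R^!$. Her Question 3 asks whether this implication holds for local rings. It is the case $n=1$ of her Question 2, which concerns the natural maps
$$\nu^n_i(M):\operatorname{Tor}^R_i(M,R/m^{n+1})\longrightarrow \operatorname{Tor}^R_i(M,R/m^{n})$$
and asks whether, for fixed $n$, the vanishing of $\nu_i^n(k)$ for $i\gg0$ implies its vanishing for all $i>0$. She answers Question 3 positively for complete intersections and when $E_R$ is generated over $R^!$ in degrees at most $2$. She answers Question 2 positively when $m^{n+2}=0$. We prove that Question 3 has a positive answer for rings containing a field of characteristic $2$, and that both questions have negative answers over every other field (Theorem 8). These questions refine one of Herzog and Iyengar [HI], which assumes vanishing for all $n$ at once and is not addressed here.

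Two of our steps resemble the method of Theodorescu [T]. He expresses the homology of a fixed complex modulo $I^n$ through Artin–Rees quotients, and he treats injective resolutions as Matlis duals of complexes of finite modules. Here, similar quotients turn (1) into the vanishing of alternating sums of the ranks of the $\nu_i^n$ (Lemma 1). The injective resolution of $k$ provides modules for which exactly one such sum is nonzero, with a prescribed sign (Proposition 3). All our rings are built from these modules.

Several ideas are borrowed. Cosyzygies of $k$ are familiar non-Koszul modules [AIS], and idealization is a known source of non-Koszul Gorenstein rings [MSS]. Positselski [P] and Roos [Ro] showed that a different identity, between the Hilbert series of a quadratic algebra and its dual, does not imply the Koszul property. The example in the last section was suggested by Rips's construction in group theory [Ri].

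## Preliminaries

The object of this section is to compute the series
$$\delta_R(M)=H_M(t)-H_R(t)P^R_M(-t)$$
for suitable modules $M$. Relation (1) says that $\delta_R(k)=0$.

**Lemma 1.** *Let $F$ be a minimal free resolution of $M$. Put $B_i=\partial F_{i+1}$ and $r^n_i=\lambda(\operatorname{im}\nu_i^n(M))$.*

(a) *For $i,n\ge1$, the image of $\nu_i^n(M)$ is isomorphic to $(B_{i-1}\cap m^{n+1}F_{i-1})/m^nB_{i-1}$.*

(b) $\displaystyle \delta_R(M)=(t-1)\sum_{i,n\ge1}(-1)^i\,r_i^n\,t^{i+n-1}.$

*Proof.* (a) The differential induces an isomorphism
$$H_i(F/m^nF)=\frac{\partial^{-1}(m^nF_{i-1})}{B_i+m^nF_i}\cong\frac{B_{i-1}\cap m^nF_{i-1}}{m^nB_{i-1}},$$
compatible with the maps $\nu$. Since $m^nB_{i-1}\subseteq m^{n+1}F_{i-1}$, the assertion follows.

(b) Set $B_{-1}=M$ and $r_i^0=0$. By (a), for $i,n\geq 0$,
$$\lambda(F_i/m^{n+1}F_i)=\lambda(B_{i-1}/m^{n+1}B_{i-1})+\lambda(B_i/m^nB_i)-r^n_{i+1}.$$
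Hence
$$(\operatorname{rank}F_i)H_R=H_{B_{i-1}}+tH_{B_i}-(1-t)\sum_n r_{i+1}^nt^n .$$
Multiply by $(-t)^i$ and sum over $i$. ∎

By [S, Theorem 2.2], $R$ is Koszul if and only if $\nu_i^n(k)=0$ for all $i,n\ge1$. Thus the first problem is whether nonzero terms in Lemma 1(b) can cancel.

Call a module $N$ *large* if $\operatorname{Tor}^R(N,k)\to\operatorname{Tor}^R(N/mN,k)$ is injective. Equivalently, $\operatorname{Hom}_R(N,k)$ generates the left $E_R$-module $\operatorname{Ext}_R(N,k)$. In particular, $E_R=R^!$ if and only if $m$ is large.

Levin [L, Theorem 1.1] proves that a quotient ring $R'=R/J$ is a large $R$-module if and only if $\operatorname{Tor}^R(k,k)\to\operatorname{Tor}^{R'}(k,k)$ is onto. This holds whenever $R'$ is a retract of $R$. He also proves that, if $R'$ is large, then
$$P^R_N=P^R_{R'}\,P^{R'}_N\quad\text{for every $R'$-module }N. \tag{2}$$
In the graded case, (2) also holds with internal degrees recorded.

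**Lemma 2.** *Let $R'=R/J$.*

(a) *Let $0\to N'\to N\to N''\to0$ be exact, with $N'$ large and $N'\cap mN=mN'$. Then $P^R_N=P^R_{N'}+P^R_{N''}$. If $N''$ is large, so is $N$.*

(b) *If $R'$ is large and $N$ is an $R'$-module, then the image of $\operatorname{Ext}_{R'}(N,k)$ generates $\operatorname{Ext}_R(N,k)$ over $E_R$. Hence large $R'$-modules are large over $R$.*

(c) *If $J^2=0$, $J\cap m^2=mJ$, and $J$ is large over $R'$, then $R'$ is large over $R$.*

(d) *Suppose that $J^2=0$, that $R'$ is large, and that $\operatorname{Ext}_{R'}(J,k)$ has generators of degrees $d_1,\dots,d_l$. Then the algebra $E_R$ is generated by the image of $E_{R'}$ and elements of degrees $d_1+1,\dots,d_l+1$.*

*Proof.* (a) The submodule generated by $\operatorname{Hom}(N,k)$ maps onto $\operatorname{Ext}_R(N',k)$. So the long exact sequence breaks into short ones, and both claims follow.

(b) We prove more precisely that, if $E_R^i\to\operatorname{Ext}^i_R(R',k)$ is onto for $i\le n$, then the conclusion holds in degrees $i\le n$. Take a minimal presentation $0\to N_1\to R'^{\,b}\to N\to0$, and consider
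$$\operatorname{Ext}^{i-1}_R(N_1,k)\to\operatorname{Ext}^i_R(N,k)\to\operatorname{Ext}^i_R(R'^{\,b},k).$$
The subspace $E^i_R\cdot\operatorname{Hom}(N,k)$ maps onto the last term. The first map commutes, up to sign, with change of rings and with the action of $E_R$. Induction on $i$ completes the proof.

(c) Suppose $E_R^i\to\operatorname{Ext}_R^i(R',k)$ is onto for $i\le n$, as it is for $n=0$. The proof of (b), applied to $J$, gives
$$\operatorname{Ext}^{n+1}_R(R',k)\cong\operatorname{Ext}^n_R(J,k)=E_R^n\cdot\operatorname{Hom}(J,k).$$
Since $E^1_R=\operatorname{Hom}(m,k)$ maps onto $\operatorname{Hom}(J,k)$, surjectivity holds in degree $n+1$.

(d) Use the exact sequence $\operatorname{Ext}_R^{i-1}(m/J,k)\to E_R^i\to\operatorname{Ext}_R^{i-1}(J,k)\to0$, for $i\geq1$. By (b), the image of $E_{R'}^{>0}$ and elements of the stated degrees generate the left ideal $E_R^{>0}$. They therefore generate the algebra. ∎

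For a graded module $N$ over a standard graded algebra $A$, let $\tau_A(N)$ be the least $i$ such that $\operatorname{Tor}_i^A(N,k)$ is not concentrated in degree $i$. Put $\tau(R)=\tau_{\operatorname{gr}R}(k)$, so that $R$ is Koszul exactly when $\tau(R)=\infty$.

Let $A$ be an Artinian graded Koszul algebra. If $S$ is a Koszul graded retract of $A$, then (2) shows that $S$ has a linear resolution over $A$. For every $S$-module $N$ it then gives
$$\delta_A(N)=\delta_S(N),\qquad \tau_A(\operatorname{gr}N)=\tau_S(\operatorname{gr}N). \tag{3}$$

Now let $N$ be an $A$-module and let $R=A\ltimes N$ be the trivial extension. The sequence $0\to N\to R\to A\to0$ and (2) give $P^R=P^A/(1-tP^A_N)$. The same formula applies to $\operatorname{gr}R=A\ltimes(\operatorname{gr}N)(-1)$. Consequently
$$H_R(t)-\frac1{P^R(-t)}=t\,\delta_A(N),\qquad \tau(R)=\tau_A(\operatorname{gr}N)+1. \tag{4}$$
If $N$ is large, then $E_R=R^!$ by Lemma 2(d).

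Put $S_d=k[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$, a Gorenstein Koszul algebra. We write $N^\vee$ for the Matlis dual of $N$.

**Proposition 3.** *Let $s\ge0$, $p\ge1$ and $d\ge s+2$. Let $S=S_d$, with maximal ideal $\mathfrak n$. There is an $S$-module $M=M(s,p)$ such that:*

(a) $\delta_S(M)=(-1)^p(t-1)t^{p+s}$;

(b) $\mathfrak n^{s+2}M=0$ *and* $\tau_S(\operatorname{gr}M)=p$;

(c) *$M^\vee$ is graded and has a linear resolution;*

(d) *$M$ is large if $s\ge1$.*

*Proof.* By (3) and Lemma 2(b), we may assume $d=s+2$. Let $F$ be the linear resolution of $k$ over $S$. Then $I=F^\vee$ is the minimal injective resolution of $k$, and it is a linear complex of free modules. Put $C=\partial I^{p-1}$, so that
$$0\to k\to I^0\to\cdots\to I^{p-1}\to C\to0 \tag{5}$$
is exact. Shift the grading so that $C$ is generated in degree $0$. Then $k$ lies in degree $p+s+1$.

Thus $\operatorname{Tor}^S_i(C,k)$ lies in degree $i$ for $i<p$. For $i\ge p$ it is isomorphic to $\operatorname{Tor}^S_{i-p}(k,k)$ and lies in degree $i+s+1$. Taking Hilbert series in (5), we get
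$$\delta_S(C)=(-1)^p(t^{p+s+1}-t^p).$$
Also $\mathfrak n^{s+2}C=0$, because $C\subseteq \mathfrak nI^p$. If $s=0$, take $M=C$; its dual is a syzygy of $k$.

Assume $s\ge1$, and write $S=S'\otimes_kS''$ with $S'=S_s$ and $S''\cong S_2$. The complex $F$ maps onto the linear resolution $F'$ of $k$ over $S'$. Dualizing gives a subcomplex $I'\subseteq I$, and $I'^{\,p}$ is generated in degree $1$. Define
$$M=C+I'^{\,p}\subseteq I^p,\qquad C'=\partial I'^{\,p}.$$
We have exact sequences $0\to C\to M\to C'\to0$ and
$$0\to k\to I'^{\,0}\to\cdots\to I'^{\,p}\to C'\to0. \tag{6}$$
The calculation made for $C$, now over $S'$, and (3) give
$$\delta_S(C')=(-1)^{p+1}(t^{p+s}-t^{p+1}),\qquad \tau_S(C'(1))>p .$$
Since $\mathfrak n^jM=C_j\oplus M_{\ge j+1}$, we have $\operatorname{gr}M\cong C\oplus C'(1)$. This proves (b).

Consider the connecting map $\operatorname{Tor}^S_{i+1}(C',k)\to\operatorname{Tor}^S_i(C,k)$. For $i<p$ it is zero, because its source lies in degrees $\geq i+2$. For $i\ge p$ it is identified with the iterated connecting map of (6), since (6) maps to
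$$0\to k\to I^0\to\cdots\to I^{p-1}\to M\to C'\to0$$
by the identity on both ends. Over $S'$, the iterated connecting map of (6) is bijective in homological degrees $>p$ and zero in the others. On $S'$-modules we have
$$\operatorname{Tor}^S(-,k)=\operatorname{Tor}^{S'}(-,k)\otimes_k\operatorname{Tor}^{S''}(k,k). \tag{7}$$
So for $i\geq p$ our connecting map is onto, and its kernel lies in degree $i+2$. Hence $P^S_M=P^S_C+P^S_{C'}-(1+t)t^pP^S$, and
$$\delta_S(M)=\delta_S(C)+\delta_S(C')+(1-t)(-t)^p=(-1)^p(t-1)t^{p+s}.$$
This proves (a).

The same sequence shows that $\operatorname{Tor}_i^S(M,k)$ lies in degrees $i$ and $i+1$, and that its part of degree $i+1$ embeds in $\operatorname{Tor}^S_i(C',k)$. An element coming from $\operatorname{Tor}_i^S(\mathfrak nM,k)$ has degree $i+1$. Its image comes from $\operatorname{Tor}^S_i(\mathfrak nC',k)$, which lies in degrees $\ge i+2$. The element is therefore zero, proving (d).

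Finally, $M^\vee=F_p/L$, where $L$ is the kernel of $\partial F_{p+1}\to\partial F'_{p+1}$. The induced map on $\operatorname{Tor}^S(-,k)$ is identified with the iterated connecting map of
$$0\to\partial F'_{p+1}\to F'_p\to\cdots\to F'_0\to k\to0,$$
which is onto by (7). So $\operatorname{Tor}^S(L,k)$ embeds in $\operatorname{Tor}^S(\partial F_{p+1},k)$. As $F$ is linear, (c) follows. ∎

**Corollary 4.** *A polynomial $\sum c_jt^j\in\mathbb Z[t]$ equals $H_R(t)-1/P^R(-t)$ for some local ring $R$ if and only if $c_0=c_1=0$ and $c_2\ge0$.*

*Proof.* For $M=k$, Lemma 1 gives $r_1^n=0$ for all $n$, and so $\delta_R(k)=-r_2^1t^2+\cdots$. The conditions are therefore necessary.

Conversely, by (4), the series of $R=(S_d\ltimes N)[[v]]$ is $t\delta_{S_d}(N)/(1-t)$. A summand $M(j-2,1)$ of $N$ contributes $t^j$, for $j\ge2$. A summand $M(j-3,2)$ contributes $-t^j$, for $j\ge3$. Take $d$ large and let $N$ be a suitable direct sum. ∎

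**Example.** The ring $S_3\ltimes(M(0,2)\oplus M(1,1))$ is
$$R=\frac{k[x,y,z,a,b,u,v]}{(x^2,y^2,z^2)+(a,b,u,v)^2+(xa+yb,\ za,\ zb,\ yv,\ zv,\ xv-yzu)}.$$
It has $H_R=1+7t+9t^2+4t^3$ and $P^R=1/(1-7t+9t^2-4t^3)$. It is not Koszul, because $xyzu$ is a minimal relation of $\operatorname{gr}R$.

## The main result

We first show that the cancellation in the Example can be postponed arbitrarily far and can occur in Gorenstein rings.

**Theorem 5.** *Let $k$ be a field and $p\ge1$. There are Artinian local $k$-algebras $(R,m,k)$ which satisfy (1) and have $\tau(R)=p+1$, hence are not Koszul, of each of the following kinds:*

(a) $m^4=0$;

(b) *$R$ is Gorenstein and $m^5=0$.*

*If the exponents are raised by one, we can also arrange that $E_R=R^!$.*

*Proof.* Take $s=0$ for (a) and (b), and $s=1$ for the last assertion. Let $S=S_{s+3}$ and
$$M=M(s,p+1)\oplus M(s+1,p).$$
By Proposition 3, $\delta_S(M)=0$, $\mathfrak n^{s+3}M=0$ and $\tau_S(\operatorname{gr}M)=p$. Moreover $K=M^\vee$ can be graded so as to have a linear resolution, and $M$ is large if $s=1$. No other properties of $M$ will be used.

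(a) Take $R=S\ltimes M$ and apply (4). Here $m^{s+4}=0$.

(b) By (4), $A=S\ltimes K$ is a graded Koszul algebra. Its maximal ideal $\mathfrak a$ satisfies $\mathfrak a^{s+4}=0$. Its canonical module is $\omega=\operatorname{Hom}_S(A,S)=S\oplus M$, and
$$0\to S\to\omega\to M\to0$$
is an exact sequence of $A$-modules. The action of $K$ on $\omega$ is the evaluation pairing $K\times M\to S$. It takes values in $\mathfrak n$, because $\mathfrak n^{s+3}$ kills $M$ but not $S$.

It follows that $\mathfrak a^j\omega=\mathfrak n^j\oplus\mathfrak n^jM$ for all $j$, so $0\to S\to\operatorname{gr}\omega\to\operatorname{gr}M\to0$ is exact too. Since $S$ is large over $A$, Lemma 2(a) applies to both sequences. Together with (3), it gives
$$\delta_A(\omega)=\delta_S(S)+\delta_S(M)=0,\qquad \tau_A(\operatorname{gr}\omega)=p .$$
If $s=1$, then $\omega$ is large by Lemma 2(a) and (b). The ring $R=A\ltimes\omega$ is Gorenstein with $m^{s+5}=0$, and (4) completes the proof. ∎

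**Corollary 6.** *For every field $k$ and all $e,p\ge1$, there is a complete Gorenstein local domain $R$ of dimension $e$, with coefficient field $k$, which satisfies (1) and has $E_R=R^!$ and $\tau(R)=p+1$.*

*Proof.* Keep the notation of the last proof, with $s=1$, so that $S=S_4$. Let $V=k[[w]]$. A *lifting* of a finite $k$-algebra, or of a module, will mean one that is finite and free over $V$.

The algebra $S$ has the lifting
$$\widetilde S=V[X_1,\dots,X_4]/(X_j^2-w^2X_{j-1}:1\le j\le4),\qquad X_0=w.$$
If $w$ has valuation $1$, then $X_j$ has valuation $2-2^{-j}$. So the equations define a tower of quadratic field extensions, and $\widetilde S$ is a domain.

To lift modules we use a matrix factorization device in the style of Knörrer. Start with $K\otimes_kV$. For $j=1,\dots,4$ in turn, double the module and replace the operator $x_j$ by
$$X_j=\begin{pmatrix}x_j&wX_{j-1}\\ w&-x_j\end{pmatrix},$$
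letting the other operators act diagonally. The result is an $\widetilde S$-module. It lifts a direct sum of twists of $K$ by automorphisms $x_j\mapsto\pm x_j$. The properties of $M$ used in Theorem 5 are preserved by these twists and by direct sums. We may therefore assume that $K$ itself lifts.

Suppose that $B$ lifts to a domain $\widetilde B$, and that a $B$-module $N$ lifts to a $\widetilde B$-module $\widetilde N$. We claim that $B\ltimes N$ lifts to a domain. The discretely valued field $L=\widetilde B[1/w]$ has an extension of degree $1+\operatorname{rank}\widetilde N$. Identify this extension, as an $L$-vector space, with $L\oplus\widetilde N[1/w]$. After multiplying $\widetilde N$ by a high power of $w$, we have $\widetilde N\cdot\widetilde N\subseteq w(\widetilde B\oplus\widetilde N)$. Then $\widetilde B\oplus\widetilde N$ is the required domain.

Apply the claim to $K$ to get a domain $\widetilde A$ lifting $A$. Apply it again to $\operatorname{Hom}_V(\widetilde A,V)$ to get a domain $\widetilde R$ lifting $R_0=A\ltimes\omega$. Choose a large integer $h$ prime to $\operatorname{rank}_V\widetilde R$. Put $w=v^h$ and $R=\widetilde R\otimes_Vk[[v]]$. Field extensions of coprime degrees are linearly disjoint, so $R$ is a domain. It is complete, local and Gorenstein of dimension one, with $R/vR=R_0$.

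Lift to $\widetilde R$ a basis of $R_0$ adapted to the powers of its maximal ideal. Weight each basis element by its order, and give $v$ weight $1$. The structure constants of $R$ and $R_0$ agree modulo $v^h$. So, for large $h$, the weights define a ring filtration on $R$ with associated graded ring $(\operatorname{gr}R_0)[v]$. This ring is generated in degree one, and the filtration defines the $v$-adic topology. Hence it is the $m$-adic filtration.

Thus $H_R=H_{R_0}/(1-t)$ and $\tau(R)=\tau(R_0)$. As $v$ is a nonzerodivisor outside $m^2$, the ring $R_0$ is large over $R$, and $P^R=(1+t)P^{R_0}$. So (1) holds. Lemma 2, applied to $0\to vR\to m\to m/vR\to0$, shows that $m$ is large. For $e>1$, adjoin power series variables. ∎

The exponents in Theorem 5 cannot be lowered. We include a proof from Lemma 1 for completeness, with no claim of novelty.

**Proposition 7.** *A Fröberg ring is Koszul if $m^3=0$, or if it is Gorenstein and $m^4=0$.*

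*Proof.* If $\nu^n_i(k)=0$ for all $n\ge2$ and $i\geq 1$, there is no cancellation in Lemma 1(b), and (1) forces $R$ to be Koszul. By Lemma 1(a), this settles the case $m^3=0$.

Let $R$ be Gorenstein with socle $m^3=R\sigma$, and put $r=\lambda(m^2/m^3)$. If $r=1$, then $1/P^R$ is a polynomial of degree at most $2$ by Sally's theorem on stretched rings [Sa], contradicting (1). So $r\ge2$. Let $F$ be the minimal resolution of $k$. By Lemma 1(a), it suffices to show that $m^3F\subseteq m^2\partial F$.

For $g\in m^2$, define $\xi_g\in(m/m^2)^*$ by $gx=\xi_g(x)\sigma$. These functionals form a space $U$ of dimension $r$. As $\dim\operatorname{Sym}^2U^*>r$, some quadratic relation of $\operatorname{gr}R$ is nonzero at some $\xi=\xi_g$. Lift it to a relation $\sum a_{ij}x_ix_j=0$ among minimal generators of $m$, scaled so that $\sum \bar a_{ij}\xi(x_i)\xi(x_j)=1$.

The complex $F$ is a DG algebra with divided powers [A2, Theorem 6.3.5]. The rule $g\,\partial u=\sigma\theta(\bar u)$ defines a derivation $\theta$ of $F/mF$, of degree $-1$. Choose $T_i\in F_1$ with $\partial T_i=x_i$, and $y\in F_2$ with $\partial y=\sum a_{ij}x_jT_i$. Then $\theta^2$ is a derivation with $\theta^2(\bar y^{(j+1)})=\bar y^{(j)}$. Therefore
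$$\bar u=\theta^2\Big(\sum_{j\ge0}(-1)^j\bar y^{(j+1)}\theta^{2j}(\bar u)\Big)$$
for every $\bar u$. So $\theta$ is onto, and $g\,\partial F=m^3F$. ∎

We turn to Şega's questions. The sequence $0\to m/m^2\to R/m^2\to k\to0$ shows that $\operatorname{im}\nu_i^1(k)$ is the annihilator of $E_R^{i-1}E_R^1$ in $\operatorname{Tor}^R_i(k,k)$. Hence, as observed in [S], $E_R$ is a finite right $R^!$-module if and only if $\nu_i^1(k)=0$ for $i\gg0$.

**Theorem 8.** (a) *If $R$ contains a field of characteristic $2$ and $E_R$ is finite over $R^!$, then $E_R=R^!$.*

(b) *Over every field $k$ of characteristic different from $2$, there is an Artinian local algebra $R$ such that, for $i>0$, the map $\nu^1_i(k)$ is nonzero exactly when $i=3$. In particular, $E_R$ is finite over $R^!$ and different from it.*

*Proof of* (a). The homotopy groups of a simplicial commutative $\mathbb F_2$-algebra carry Cartan's divided powers [C]; see also [D]. These are natural operations $\gamma_j:\pi_n\to\pi_{jn}$, defined for all $n\ge2$ of either parity, with
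$$\gamma_0=1,\qquad\gamma_1=\mathrm{id},\qquad \gamma_j(x+y)=\sum_l\gamma_l(x)\gamma_{j-l}(y).$$
Their use for local rings goes back to André [An].

Let $T=\operatorname{Tor}^R(k,k)$, and let $\Delta:T\to T\otimes_kT$ be the coproduct dual to the product of $E_R$. The map $\nu^1(k)$ is induced by a map of simplicial $R$-algebras. So are $\Delta$, $x\mapsto x\otimes1$ and $x\mapsto1\otimes x$, which come from the three coface maps $k\otimes_R^{L}k\to k\otimes_R^Lk\otimes_R^Lk$. All of them therefore commute with the $\gamma_j$.

Suppose $E_R\ne R^!$, and let $n\ge2$ be the first degree in which they differ. Choose a nonzero $\zeta\in T_n$ annihilating $(R^!)^n$. It annihilates all products of elements of positive degree. So $\zeta\in\operatorname{im}\nu_n^1(k)$ and $\Delta\zeta=\zeta\otimes1+1\otimes\zeta$.

Now $\Delta\gamma_j(\zeta)$ has the component $\gamma_{j-1}(\zeta)\otimes\zeta$. By induction, $\gamma_j(\zeta)\neq0$ for every $j$. As $\gamma_j(\zeta)\in\operatorname{im}\nu^1_{jn}(k)$, the module $E_R$ is not finite over $R^!$. ∎

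Part (b) is proved in the next section. By Şega's result on generators of degree at most $2$, the degree $3$ is the least possible.

## An Example

Let $\operatorname{char}k\ne2$. The ring
$$B=S_2\ltimes M(0,2)=k[a,b,c,d]/\big(a^2,\ b^2,\ (c,d)^2,\ ac+bd\big)$$
has, by (5) and Lemma 2(d), a Yoneda algebra generated by $E^1_B$ and one element $z$ of degree $3$. We combine two copies of $B$ so that the two copies of $z$ agree, up to sign, modulo $R^!$. Each generator of degree one will commute with one of the copies.

Let $Q$ be the power series ring over $k$ in $w$ and $a_j,b_j,c_j,d_j,e_j,y_j$, for $j=1,2$. Denote its maximal ideal by $\mathfrak q$. Put
$$\mathfrak p_j=(a_j,b_j,c_j,d_j,e_j),\qquad f_j=a_jc_j+b_jd_j,\qquad q_j=a_jb_je_j,\qquad q=q_1q_2 .$$
Define $R$ as the quotient of $Q$ by the quadratic monomials
$$a_j^2,\quad b_j^2,\quad (c_j,d_j,e_j)^2,\quad y_j^2,\quad w^2,\quad y_1w,\quad y_1\mathfrak p_2,\quad y_2\mathfrak p_1$$
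and the three elements
$$g_1=f_1-we_1q_2,\qquad g_2=f_2-we_2q_1,\qquad g_3=y_1y_2-q .$$

**The structure of $R$.** Let
$$U_j=k[a_j,b_j]/(a_j^2,b_j^2),\qquad \Pi_j=U_j[c_j,d_j,e_j]/(c_j,d_j,e_j)^2,$$
$$A_j=\Pi_j/(f_j),\qquad B_j=A_j/(e_j)\cong B.$$
Then $A_j=B_j\ltimes U_je_j$, and $q_j$ is a nonzero socle element of $A_j$. Set
$$\bar A=(A_1\otimes A_2)/(q),\qquad D=(\Pi_1\otimes\Pi_2)[w]/(w^2,g_1,g_2).$$

The annihilator of $f_j$ in $\Pi_j$ is $(a_jb_j,c_j,d_j,e_j)$. These annihilators and the Koszul relation generate the syzygies of $f_1,f_2$ over $\Pi_1\otimes\Pi_2$. Applied to $g_1,g_2$, each of these generators gives $0$ or $-wq$. So $(g_1,g_2)\cap(w)=w(f_1,f_2,q)$ in $(\Pi_1\otimes\Pi_2)[w]/(w^2)$, which means that
$$D/wD=A_1\otimes A_2,\qquad wD\cong\bar A .$$
In particular, $q$ is a nonzero socle element of $D$.

We have $D/(\mathfrak p_2,w)=A_1$ and $D/\mathfrak p_1=A_2[w]/(w^2)$. It follows that
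$$R=D\oplus A_1y_1\oplus\big(A_2[w]/(w^2)\big)y_2 . \tag{8}$$
Indeed, the three summands span $R$. Conversely, the rules $y_j^2=0$ and $y_1y_2=q$ make their direct sum an associative algebra satisfying all the relations.

**Generators of $E_R$.** Starting from $R_0=R$, factor out $y_1,w,y_2,e_1,e_2$ in this order. This gives rings $R_{i+1}=R_i/J_i$, with
$$R_2=\bar A\ltimes A_2,\qquad R_3=\bar A,\qquad R_4=B_1\otimes A_2,\qquad R_5=B_1\otimes B_2 .$$
Each $J_i$ has square zero and is generated by one minimal generator of the maximal ideal. By (8),
$$J_0\cong A_1\ltimes k,\qquad J_1\cong R_2,\qquad J_2\cong A_2,$$
$$J_3\cong(U_1\otimes A_2)/(a_1b_1q_2),\qquad J_4\cong B_1\otimes U_2 .$$

For $i=2,3,4$, the ring $R_{i+1}$ is a retract of $R_i$, hence large. The modules $J_2$ and $J_4$ are isomorphic to retracts of $R_3$ and $R_5$, respectively, so they are large over those rings.

The module $J_3$ is the quotient of the retract $U_1\otimes A_2$ of $R_4$ by an ideal isomorphic to $k$. By Lemma 2(b), $\operatorname{Ext}_{R_4}(J_3,k)$ is generated in degrees $0$ and $1$.

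Since $J_1$ is free over $R_2$, Lemma 2(c) shows that $R_2$ is large over $R_1$. Finally, $J_0\cong R_2/\mathfrak p_2$ is a retract of $R_2$. It is therefore large over $R_1$, and Lemma 2(c) shows that $R_1$ is large over $R$.

Let $z_j\in E^3_R$ be the image of $z$ induced by $R\to B_j$. Applying Lemma 2(d) five times, we find that
$$E_R\text{ is generated as an algebra by }E_R^1,\ E_R^2,\ z_1,\ z_2. \tag{9}$$

**Degrees two and three.** The Yoneda algebra is the enveloping algebra of the homotopy Lie algebra, whose bracket is dual to the quadratic part of the differential of a minimal model [A1, Theorem 4.2], [A2, Theorem 10.2.1]. We need the following consequence.

Suppose that the defining equations of a ring have linearly independent quadratic parts. Then $E^2=E^1E^1$. Moreover, let $H$ be the first Koszul homology of the equations, and let $\mathcal N\subseteq H\otimes k$ consist of the classes of syzygies whose coefficients all have order at least $2$. Then $E^3/E^1E^1E^1$ is naturally dual to $\mathcal N$.

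Both $B$ and $R$ satisfy the hypothesis. In particular $E_R^2\subseteq R^!$.

In a syzygy on the equations of $B$, the multiplier of $f=ac+bd$ lies in $(a^2,b^2,ab,c,d)$. So the coefficient of $ab$ in this multiplier defines a functional on $H\otimes k$. It takes the value $1$ on
$$ab\cdot f-bc\cdot a^2-ad\cdot b^2=0.$$
For $B$, the space $\mathcal N$ has dimension at most one. We may thus scale $z$ to act on it as this functional. By naturality, $z_j$ acts on the space $\mathcal N$ of $R$ by taking the coefficient of $a_jb_j$ in the multiplier of $g_j$.

Take a syzygy on the equations of $R$ with all coefficients in $\mathfrak q^2$, representing $\eta\in\mathcal N$. Compare coefficients of the monomial $wq$. It is divisible by none of the monomial equations, nor by $a_jc_j$, $b_jd_j$ or $y_1y_2$. The multiplier of $g_3$ has no term $w$. So only $g_1$ and $g_2$ contribute, and we obtain $z_1(\eta)+z_2(\eta)=0$.

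On the other hand, $z_1$ takes the value $1$ on the syzygy
$$a_1b_1\cdot g_1-a_2b_2\cdot g_2-b_1c_1\cdot a_1^2-a_1d_1\cdot b_1^2+b_2c_2\cdot a_2^2+a_2d_2\cdot b_2^2=0 .$$
Therefore
$$\rho:=z_1+z_2\in R^!,\qquad z_1\notin R^!. \tag{10}$$

**Finiteness over $R^!$.** If $R$ maps onto a tensor product of two algebras, the images in $E_R$ of their Yoneda algebras commute in the graded sense. Setting variables equal to zero gives surjections of $R$ onto
$$B_1\otimes A_2,\qquad B_1\otimes k[y_1,w]/(y_1,w)^2,\qquad A_1\otimes B_2,\qquad k[y_2]/(y_2^2)\otimes B_2 .$$
Hence $[z_1,z_2]=0$. Also, each $\xi$ in the basis of $E^1_R$ dual to the variables commutes with $z_1$ or with $z_2$. So $[z_1,\xi]$ equals $0$ or $[\rho,\xi]$, and consequently $[z_1,R^!]\subseteq R^!$. Moreover,
$$2z_1^2=[z_1,z_1]=[z_1,\rho]\in R^! .$$

Since $2$ is invertible, $R^!+z_1R^!$ is a subalgebra. By (9) and (10),
$$E_R=R^!+z_1R^!\ne R^! .$$
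Thus, for $i>0$, the equality $E_R^i=E_R^{i-1}E_R^1$ fails exactly when $i=3$. This proves Theorem 8(b). ∎

We do not know whether, for rings containing a field of characteristic $2$, Şega's Question 2 has a positive answer when $n\ge2$.
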